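\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\title{Kirillov models for Fourier--Jacobi modules of $p$-adic classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22E50; Secondary: 11F70}
\begin{document}
\begin{abstract}
We prove that every Bernstein component of a Fourier--Jacobi module of an arbitrary irreducible representation of a $p$-adic unitary, symplectic or metaplectic group embeds, in essentially one way, into a single universal induced representation. It follows that these components are indecomposable, that their endomorphisms come from the Bernstein center, and that every irreducible subrepresentation is a direct summand. For generic $L$-parameters of $\mathrm U_{2\ell}$, we classify the irreducible subrepresentations by root numbers and poles of gamma factors.
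\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a finite extension of $\mathbb Q_p$, and let $E$ be either $F$ or a quadratic field extension of $F$. Fix a Witt tower of skew-Hermitian spaces $W_n$ over $E$, where $n$ is the Witt index. Let $G_n$ be the unitary group of $W_n$ if $E\ne F$, and the metaplectic cover of $\mathrm{Sp}(W_n)$ if $E=F$. Representations of the symplectic group are included as the non-genuine ones.

To an irreducible representation $\pi$ of $G_\ell$ and an integer $n\ge0$ one attaches a representation $\FJ_n(\pi)$ of $G_n$, the Fourier--Jacobi module. For $n=\ell$ it is the tensor product $\pi\otimes\omega$ with the Weil representation. For $n<\ell$ it is a twisted Jacquet module, and for $n>\ell$ it is compactly induced. The Rankin--Selberg integrals of Shimura type are homomorphisms from these modules to representations induced from the Siegel parabolic subgroup. For $\mathrm U_{2\ell}$, Morimoto~\cite{Mo} established the basic properties of their gamma factors, which are defined because such a homomorphism is unique for almost all values of the parameter.

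These results, like the Gan--Gross--Prasad conjecture \cite{GGP,GI}, concern quotients. They do not tell how much of $\FJ_n(\pi)$ the integrals detect. For general linear groups the corresponding question is settled by the existence of the Kirillov model, which was conjectured by Gelfand and Kazhdan and proved in \cite{BZ}. The naive analogue for classical groups fails even for tempered $\pi$: we shall see that the Steinberg representation can be a direct summand of $\pi\otimes\omega$. Our purpose is to prove the correct analogue, with no hypothesis on $\pi$.

Write $\rho[X]$ for the twist of a representation $\rho$ of $\GL_d(E)$ by the universal unramified character, with values in $\C[X^{\pm1}]$.
\begin{theorem}\label{intro}
Let $\pi$ be any irreducible representation of $G_\ell$, and let $\s$ be a Bernstein component of $G_n$ with $\FJ_n(\pi)_\s\ne0$. Then there are an irreducible representation $\sigma$ of some $G_m$, supercuspidal representations $\rho_1,\dots,\rho_r$, and an embedding
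\[
\FJ_n(\pi)_\s\hookrightarrow\rho_1[X_1]\times\dots\times\rho_r[X_r]\rtimes\sigma .
\]
The homomorphisms between these two representations form a free module of rank one over $\C[X_1^{\pm1},\dots,X_r^{\pm1}]$. The representation $\sigma$ depends only on $\pi$ and on the partial cuspidal support of $\s$.
\end{theorem}
Theorem~\ref{main} also says which components occur and how $\sigma$ is built up. Suppose that $\pi$ is a representation of $\mathrm U_{2\ell}$, generic for the character attached to $\omega$, and that $\s$ comes from the Siegel Levi subgroup. Then $\sigma$ is the representation of the trivial group, and the theorem says that the integrals of Shimura type have no common kernel on $\FJ_n(\pi)_\s$. In general $\sigma$ is neither supercuspidal nor tempered.
\begin{corollary}\label{cor1}
Let $\pi$ be any irreducible representation of $G_\ell$.
\begin{enumerate}
\item In a Bernstein component of $\FJ_n(\pi)$, any two non-zero subrepresentations meet, and every endomorphism is given by an element of the Bernstein center.
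\item Every irreducible subrepresentation of $\FJ_n(\pi)$ is a whole Bernstein component, hence a direct summand.
\item For the least $n$ with $\FJ_n(\pi)\ne0$, this module is a multiplicity-free direct sum of irreducible representations.
\end{enumerate}
\end{corollary}
For generic parameters the subrepresentations can be listed. Let $\Upsilon$ be the character of $E^\times$ entering the definition of $\omega$, and let $S_a$ be the irreducible representation of $\mathrm{SL}_2(\C)$ of dimension $a$.
\begin{corollary}\label{cor2}
Let $G_n=\mathrm U_{2n}$ be quasi-split. Let $\pi$ have a generic $L$-parameter, and let $\pi_0$ be the tempered representation in its Langlands data. An irreducible representation $\sigma$ of $G_n$ embeds into $\FJ_n(\pi)$ if and only if it is a square-integrable quotient of $\FJ_n(\pi_0)$ and the $L$-parameters satisfy
\begin{equation}\label{cond}
\rho\boxtimes S_a\subset\phi_\sigma,\ a\ge2\quad\Longrightarrow\quad\rho\Upsilon\boxtimes S_{a-1}\subset\phi_{\pi_0}.
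\end{equation}
\end{corollary}
The square-integrable quotients are determined by root numbers \cite{GI}. The right-hand side of \eqref{cond} says that $\gamma(s,\phi_{\pi_0}\otimes\rho^\vee\Upsilon^{-1},\psi)$ has a pole at $s=a/2$; for generic $\pi_0$ this is the gamma factor studied in \cite{Mo}. For instance, the Steinberg representation of $\mathrm U_{2\ell}$ is a direct summand of $\pi\otimes\omega$ for one member $\pi$ of the packet of $\Upsilon\boxtimes S_{2\ell-1}\oplus\Upsilon$.

Let us recall the closest earlier work. Prasad~\cite{Pr} raised the question of subrepresentations in $p$-adic branching laws and analyzed it for triple products; see also Cai--Fan~\cite{CF}. Chan~\cite{Ch} proved the intersection property in Corollary~\ref{cor1}(1) for restriction from $\GL_{n+1}$ to $\GL_n$, where only characters have irreducible subrepresentations. The assertion on endomorphisms is modelled on the theorem of Bushnell--Henniart~\cite{BH} for Gelfand--Graev representations. First descents of representations with generic parameter were studied by Jiang--Zhang~\cite{JZ} and Chen--Jiang--Liu--Zhang~\cite{CJLZ}. Recent work on non-tempered branching, such as \cite{CCW}, concerns quotients.

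We prove Theorem~\ref{intro} by induction. If $\pi$ is a subrepresentation of $\rho\rtimes\pi'$, it is also a quotient of $\rho^*\rtimes\pi'$, and the two presentations confine torsion to two different divisors in the Bernstein variety. This step is in the spirit of the left and right derivatives of Chan--Savin~\cite{CS}. When $\rho\simeq\rho^*$ the divisors coincide, and in the critical case we separate them by a first-order deformation. The filtrations that we use, and the device of changing the rank by an auxiliary supercuspidal representation, come from \cite{GGP,GRS,MW}.

Only Corollary~\ref{cor2} uses the local Langlands correspondence, and it inherits the hypotheses of \cite{Mok,GI}. We do not describe the image of the embedding, we give no closed formula for $\sigma$ beyond Corollary~\ref{cor2}, and we do not treat archimedean fields.

Section~\ref{s:not} fixes notation and lists formal properties of Fourier--Jacobi modules, which are proved in Appendix~\ref{s:app}. In Section~\ref{s:main} we state the main theorem, deduce the corollaries, and reduce to the existence of the embedding. The embedding is constructed in Section~\ref{s:proof}.

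\section{Notation}\label{s:not}
\subsection{Groups and elements}
Put $\GL_k=\GL_k(E)$, and let $Z_k$ be its upper triangular unipotent subgroup. Let $Q_k$ be the parabolic subgroup of $G_n$ with Levi factor $\GL_k\times G_{n-k}$, and let $U_k$ be its unipotent radical. We write $\times$ and $\rtimes$ for normalized parabolic induction, $\rho^k$ for $\rho\times\dots\times\rho$, and $r_k$ for the normalized Jacquet functor along $Q_k$. The conjugate of a representation $\tau$ of $\GL_k$ by the non-trivial relative Weyl element is denoted by $\tau^*$. For irreducible $\tau$ it is the Galois conjugate of the contragredient $\tau^\vee$.

If $E=F$, Levi factors are replaced by their inverse images in $G_n$, and every representation is assumed to be either genuine or trivial on the kernel of the covering. Multiplication by the genuine character $\chi_\psi$, given by the Weil index, identifies the two kinds of representations of $\GL_k$, compatibly with $\times$ and $*$. See \cite{HM} for the geometric lemma and \cite{FP} for Bernstein's theory in this setting.

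Fix a non-trivial character $\psi$ of $F$. If $E\ne F$, fix also a character $\Upsilon$ of $E^\times$ extending $\omega_{E/F}$. As in \cite{Mo}, let $\omega=\omega_n$ be the Weil representation of $G_n\ltimes H_n$ attached to $\psi^{-1}$ and $\Upsilon^{-1}$, where $H_n$ is the Heisenberg group of $W_n$. In the mixed model \cite{MVW},
\begin{equation}\label{mixed}
\omega_n|_{Q_k}=\mathcal S(E^k)\otimes\omega_{n-k}.
\end{equation}
Here $a\in\GL_k$ acts by $\phi(x)\mapsto\nu(a)\phi(xa)$, where $\nu=\Upsilon^{-1}(\det)|\det|_E^{1/2}$ if $E\neq F$ and $\nu=\chi_\psi^{-1}|\det|^{1/2}$ if $E=F$. Thus $\nu^*=\nu|\det|^{-1}$. The group $U_k$ acts on each fiber. It acts trivially at $x=0$, and at $x=(0,\dots,0,1)$ it acts through its quotient $H_{n-k}$ by $\omega_{n-k}$.

\subsection{Representations}
All representations are smooth, and supercuspidal representations are irreducible. We use \cite{Re} as a reference for Bernstein's theory and for generic irreducibility.

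There is an automorphism $\delta$ of $G_n$ which carries every irreducible representation, and also $\omega$, to its contragredient \cite{MVW,Su2}. Put $V^*=(V^\delta)^\vee$. This exact contravariant functor fixes irreducible representations, and $(\tau\rtimes\sigma)^*\simeq\tau^*\rtimes\sigma$ for irreducible $\tau$ and $\sigma$.

For supercuspidal $\rho$, we call an irreducible $\sigma$ \emph{$\rho$-reduced} if its Jacquet module has no constituent of the form $\rho\otimes\sigma'$. Equivalently, $\sigma$ embeds into no $\rho\rtimes\sigma'$. The next lemma is well known; compare \cite{AM}.
\begin{lemma}\label{socle}
If $\xi$ is supercuspidal, $\xi\not\simeq\xi^*$ and $\sigma$ is irreducible, then $\xi\rtimes\sigma$ has a unique irreducible subrepresentation, and this occurs once in the composition series.
\end{lemma}
\begin{proof}
Embed $\xi\rtimes\sigma$ into $\xi^k\rtimes\sigma_1$ with $\sigma_1$ irreducible and $\xi$-reduced. The Jacquet module of every irreducible subrepresentation contains the irreducible representation $\xi^k\otimes\sigma_1$. By the geometric lemma it occurs only once in the Jacquet module of $\xi^k\rtimes\sigma_1$.
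\end{proof}

Let $\mathcal C$ be the set of supercuspidal representations of all $\GL_d$ modulo $*$. It is a disjoint union of curves, each isomorphic to $\mathbb G_m$ or $\mathbb A^1$. An irreducible $\sigma$ is a subquotient of some $\rho_1\times\dots\times\rho_t\rtimes\sigma_c$ with all factors supercuspidal. It determines its \emph{partial cuspidal support} $\sigma_c$ and the divisor $D(\sigma)=\sum[\rho_i]$ on $\mathcal C$. A Bernstein component $\s$ is given by $\sigma_c$ and the degrees of the divisor on the curves. Its center $\mathcal Z=\mathcal Z_\s$ is the coordinate ring of the variety of such divisors, which is a product of symmetric powers of curves.

If $V$ is finitely generated and lies in $\s$, then $V$ is noetherian, and $V^K$ is a finite $\mathcal Z$-module for each compact open $K$. Since $V\mapsto V^K$ is faithful on $\s$ for a suitable $K$, Nakayama's lemma and generic flatness apply to $V$.

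Let $Y$ be a non-zero representation of finite length whose constituents all have the same cuspidal support. We say that $\s$ \emph{lies over} $Y$ if it contains $\rho_1\times\dots\times\rho_r\rtimes Y$ for some supercuspidal $\rho_i$, where $r\ge0$. Fix such $\rho_i$ and put
\[
B=\C[X_1^{\pm1},\dots,X_r^{\pm1}],\qquad I_\s(Y)=\rho_1[X_1]\times\dots\times\rho_r[X_r]\rtimes Y.
\]
Write $I_X(Y)$ for the specialization at a point $X$. Let $A=A_\s(Y)$ be the coordinate ring of the closed subvariety $\{D\ge D(Y)\}$. It is a quotient of $\mathcal Z$, it is a polynomial ring with some variables inverted, and it is the ring of invariants of a finite group acting on $B$. The word \emph{general} means outside a proper Zariski closed subset. If $\sigma$ is irreducible, then $\mathcal Z$ acts on $I_\s(\sigma)$ through $A\subset B$. For general $X$, the representation $I_X(\sigma)$ is irreducible and depends only on the image $x$ of $X$ in $\operatorname{Spec}A$.

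We shall often add an auxiliary supercuspidal representation $\tau$ of $\GL_k$. Call it \emph{fresh} if $\tau^*$ is not an unramified twist of $\tau$, and none of $\tau\nu^i$, $\tau^\vee\nu^i$ ($i=0,\pm1$) lies on any of the finitely many curves of $\mathcal C$ already under consideration. Twisting by ramified characters produces fresh representations for every $k\geq1$. If $\tau$ is fresh, then $\tau\rtimes\pi$ is irreducible for irreducible $\pi$, and the part of $r_k(\tau[X]\rtimes V)$ in the inertial class of $\tau$ is $\tau[X]\otimes V$; see \cite{Ro}.

\subsection{Fourier--Jacobi modules}
Put $N_j=Z_jU_j\subset G_{m+j}$. Let $\omega^{[j]}$ be the representation of $G_mN_j$ on the space of $\omega_m$ in which $U_j$ acts through $H_m$ and $Z_j$ acts by a non-degenerate character. For a representation $\pi$ of $G_\ell$, define
\[
\FJ_n(\pi)=\begin{cases}(\pi\otimes\omega^{[\ell-n]})_{N_{\ell-n}}&\text{if }n<\ell,\\ \pi\otimes\omega&\text{if }n=\ell,\\ \ind_{G_\ell N_{n-\ell}}^{G_n}(\pi\otimes\omega^{[n-\ell]})&\text{if }n>\ell.\end{cases}
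\]
These functors are exact. For $\pi$ and $\sigma$ of finite length, with $\sigma$ a representation of $G_n$, put
\[
\mu(\pi,\sigma)=\dim\Hom_{G_n}(\FJ_n(\pi),\sigma).
\]
Frobenius reciprocity gives $\mu(\pi,\sigma)=\mu(\sigma^\vee,\pi^\vee)$.
\begin{proposition}\label{basic}
Let $\s$ be a Bernstein component of $G_n$, let $\rho$ be a supercuspidal representation of $\GL_d$, and let $\pi$, $\pi'$ be representations of finite length of $G_\ell$, $G_{\ell-d}$.
\begin{enumerate}
\item\label{b:seq} If $n\ge\ell$ and $\tau$ is any smooth representation in the inertial class of $\rho$, there is an exact sequence, natural in $\tau$,
\[
0\to\tau^{(d)}\otimes\FJ_n(\pi')_\s\to\FJ_n(\tau\rtimes\pi')_\s\to(\tau\nu\rtimes\FJ_{n-d}(\pi'))_\s\to0.
\]
Here $\tau^{(d)}$ is the space of Whittaker coinvariants, so $\rho^{(d)}=\C$. The first injection exists also for every irreducible generic $\tau$.
\item\label{b:low} If $n<\ell$ and $\tau$ is a fresh representation of $\GL_{\ell-n}$, then the part of $r_{\ell-n}(\FJ_\ell(\pi))$ in the inertial class of $\tau$ is, as a representation of $G_n$, a direct sum of at least one copy of $\FJ_n(\pi)$.
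\item\label{b:mult} For $\sigma$ of finite length, $\mu(\pi,\rho\nu\rtimes\sigma)=\mu(\pi,\sigma)$ if $[\rho]$ occurs in the divisor of no constituent of $\pi$. If $\pi$ and $\sigma$ are irreducible, then $\mu(\pi,\sigma)\le1$.
\item\label{b:red} If $\pi$ is irreducible and $\rho$-reduced, then $\mu(\pi,\rho\nu\rtimes\sigma)\le\mu(\pi,\sigma)$ for every $\sigma$ of finite length.
\item\label{b:nv} Let $\pi$, $\pi'$ be irreducible, $\pi\hookrightarrow\rho\rtimes\pi'$ and $n\ge\ell$. If $(\rho\nu\rtimes\FJ_{n-d}(\pi'))_\s\ne0$, then $\FJ_n(\pi)_\s\ne0$.
\item\label{b:dual} If $\pi$ is irreducible and $V=\FJ_n(\pi)_\s$, the homomorphisms $V\to V^*$ have no common kernel.
\item\label{b:proj} If $\pi$ is supercuspidal and $n\ge\ell$, then $\FJ_n(\pi)_\s$ is projective.
\end{enumerate}
\end{proposition}
By \eqref{b:mult} and symmetry, $\mu$ does not change when either argument is induced with a fresh representation. Moreover,
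\begin{equation}\label{general}
\mu(\pi,I_X(Y))=\mu(\pi,Y)\quad\text{for general }X.
\end{equation}

\section{Main Theorem}\label{s:main}
\begin{theorem}\label{main}
Let $\pi$ be an irreducible representation of $G_\ell$, and let $\kappa$ be a supercuspidal representation of a group in the tower. Let $\s$ run through the Bernstein components with partial cuspidal support $\kappa$ of all the groups $G_n$. If $\mu(\pi_c,\kappa)=0$, then all $\FJ_n(\pi)_\s$ vanish. If $\mu(\pi_c,\kappa)=1$, there is a unique irreducible representation $\sigma=\sigma(\pi,\kappa)$ with $\sigma_c=\kappa$ which has the following properties.
\begin{enumerate}
\item\label{e:1} \textup{(Kirillov model)} $\FJ_n(\pi)_\s\ne0$ if and only if $\s$ lies over $\sigma$. In that case $\FJ_n(\pi)_\s$ embeds into $I_\s(\sigma)$.
\item\label{e:2} \textup{(Uniqueness)} For such $\s$, the $B$-module $\Hom_{G_n}(\FJ_n(\pi)_\s,I_\s(\sigma))$ is free of rank one, and its non-zero elements are injective.
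\item\label{e:3} \textup{(Indecomposability)} For such $\s$, any two non-zero subrepresentations of $\FJ_n(\pi)_\s$ meet, and $\End_{G_n}(\FJ_n(\pi)_\s)=A_\s(\sigma)$.
\item\label{e:4} \textup{(First occurrence)} If $\s$ contains $\sigma$, then $\FJ_n(\pi)_\s\simeq\sigma$. For every other $\s$, the module $\FJ_n(\pi)_\s$ has no irreducible subrepresentation.
\item\label{e:5} \textup{(Induction)} If $\pi$ is supercuspidal, then $\sigma=\kappa$. Suppose that $\pi\hookrightarrow\rho\rtimes\pi'$, with $\rho$ supercuspidal and $\pi'$ irreducible, and put $\sigma'=\sigma(\pi',\kappa)$. Then $\sigma=\sigma'$ if $\mu(\pi,\sigma')=1$, and $\sigma\hookrightarrow\rho\nu\rtimes\sigma'$ otherwise.
\end{enumerate}
\end{theorem}
Theorem~\ref{intro} and Corollary~\ref{cor1} are immediate from this. We first show what follows formally from the existence of an embedding.
\begin{proposition}\label{formal}
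Let $\pi$ and $\sigma$ be irreducible. Suppose that $V=\FJ_n(\pi)_\s$ is non-zero and embeds into a product of copies of $I=I_\s(\sigma)$. Then:
\begin{enumerate}
\item $\Hom(V,I)$ is free of rank one over $B$, and its non-zero elements are injective. In particular $V$ is finitely generated, and torsion-free over $A$.
\item $V/\m_xV\simeq I_X(\sigma)$ for general $x$, where $\m_x$ is the maximal ideal of $x$. In particular $\mu(\pi,\sigma)=1$.
\item Every proper quotient of $V$ is killed by a non-zero element of $A$. In particular any two non-zero subrepresentations meet.
\item $\End(V)=A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Two $B$-independent maps $V\to I$ would specialize to independent maps $V\to I_X(\sigma)$ for general $X$, against multiplicity one. So all non-zero maps have the same kernel, which must be zero. Since $I$ is noetherian, $V$ is finitely presented. Hence $\Hom(V,I)$ is the kernel of a map between finite free $B$-modules. It is therefore reflexive of rank one, and it is free because $B$ is factorial.

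For general $x$, generic flatness of $I/V$ shows that $V/\m_xV$ embeds into $I/\m_xI$, which is a direct sum of copies of $I_X(\sigma)$. By Nakayama's lemma $V/\m_xV\ne0$, and by multiplicity one it is irreducible. With \eqref{general} this gives (2).

If $0\ne V_1\subset V$, then for the same reasons $V_1/\m_xV_1$ is non-zero and embeds into $V/\m_xV$ for general $x$. So the general fiber of $V/V_1$ vanishes, which gives (3).

Let $h$ generate $\Hom(V,I)$ and let $e\in\End(V)$. Then $he=bh$ with $b\in B$. For general $X$, the number $b(X)$ is the scalar by which $e$ acts on $V/\m_xV$, so it depends only on $x$. Hence $b\in A$, and $e=b$.
\end{proof}

We now deduce Corollary~\ref{cor2} from Theorem~\ref{main}.
\begin{proof}[Proof of Corollary~\ref{cor2}]
By \cite[\S9]{GI}, $\pi=\tau\rtimes\pi_0$ with $\tau$ irreducible and generic. Take $n\ge\ell$ and $\s$ over $\sigma_0=\sigma(\pi_0,\kappa)$. By Proposition~\ref{basic}\eqref{b:seq}, $\FJ_n(\pi_0)_\s$ is a non-zero subrepresentation of $\FJ_n(\pi)_\s$. By Proposition~\ref{formal} the two have the same annihilator and the same general fibers. Hence $\sigma(\pi,\kappa)$ and $\sigma_0$ have the same cuspidal support, and $\mu(\pi,\sigma_0)=1$. By property~\eqref{e:4} they are equal. So we may assume that $\pi$ is tempered.

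Let $\eta_\pi$ be the character of the component group attached to $\pi$, for the Whittaker datum of \cite{GI}. Write $\varepsilon(\cdot)$ for the root number with respect to an additive character of $E/F$. We use two results.

First \cite[Theorem~1.3 and Corollary~1.4]{GI}, let $\phi$ be a tempered parameter of some $\mathrm U_{2n}$. There is a $\sigma$ with parameter $\phi$ and $\mu(\pi,\sigma)=1$ if and only if
\begin{equation}\label{ggp}
\eta_\pi(\rho\Upsilon\boxtimes S_b)=\varepsilon((\rho\boxtimes S_b)\otimes\phi^\vee)
\end{equation}
for all conjugate-symplectic constituents $\rho\Upsilon\boxtimes S_b$ of $\phi_\pi$. This $\sigma$ is unique, and $\eta_{\sigma^\vee}(\phi_j^\vee)=\varepsilon(\phi_\pi\otimes\phi_j^\vee\otimes\Upsilon^{-1})$ for the conjugate-symplectic constituents $\phi_j$ of $\phi$.

Secondly \cite{Moe}, if $\sigma$ is supercuspidal and $\rho\boxtimes S_a\subset\phi_\sigma$ with $a\ge2$, then $\rho\boxtimes S_{a-2}\subset\phi_\sigma$ and $\eta_\sigma$ takes opposite values on the two, with the convention $\eta_\sigma(\rho\boxtimes S_0)=1$. Further, for tempered $\sigma$ let $e(\sigma)$ be the set of conjugate self-dual $\rho$ such that the sum of the $a$ over the constituents $\rho\boxtimes S_a$ of $\phi_\sigma$, with multiplicity, is odd. By the compatibility of parameters with cuspidal support, $e(\sigma)=e(\sigma_c)$.

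For conjugate self-dual irreducible $\rho$ and $\rho'$, the formulas of \cite[\S5]{GGP} give $\varepsilon(\rho\otimes\rho'^\vee)=\pm1$ and
\begin{equation}\label{eps}
\varepsilon((\rho\boxtimes S_b)\otimes(\rho'\boxtimes S_a)^\vee)=\varepsilon(\rho\otimes\rho'^\vee)^{ab}\cdot\begin{cases}(-1)^{ab-\min(a,b)}&\text{if }\rho\simeq\rho',\\1&\text{otherwise.}\end{cases}
\end{equation}
The sum of a representation and its conjugate dual has root number $1$. In \eqref{ggp} with $\phi=\phi_\sigma$, the constituents $\rho\boxtimes S_a$ of odd multiplicity have $a-b$ odd. So the right-hand side of \eqref{ggp} is
\begin{equation}\label{count}
c\cdot(-1)^{\#\{\rho\boxtimes S_a\subset\phi_\sigma\,:\,a>b\}},
\end{equation}
where we count with multiplicity and $c$ depends only on $\rho$, $b$ and $e(\sigma)$.

Call $\sigma$ \emph{$\pi$-minimal} if it is square-integrable, $\mu(\pi,\sigma)=1$, and \eqref{cond} holds. We make four observations.

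(a) \emph{A $\pi$-minimal $\sigma$ is determined by $e(\sigma)$.} Suppose that two such parameters differ at $\rho\boxtimes S_a$, with $a$ maximal. If $a=1$, the sets $e$ differ. If $a\ge2$, then $\rho\Upsilon\boxtimes S_{a-1}\subset\phi_\pi$, and \eqref{count} with $b=a-1$ contradicts \eqref{ggp}.

(b) \emph{If $\sigma$ is tempered and not $\pi$-minimal, and $\mu(\pi,\sigma)=1$, then there is a $\pi$-minimal representation of a smaller group with the same $e$.} Remove from $\phi_\sigma$ a constituent together with its conjugate dual, or replace a constituent $\rho\boxtimes S_a$ violating \eqref{cond} by $\rho\boxtimes S_{a-2}$. Neither operation changes $e$ or \eqref{ggp}. Repeat as long as possible.

(c) \emph{A supercuspidal $\kappa$ with $\mu(\pi_c,\kappa)=1$ is $\pi_c$-minimal.} By \eqref{eps}, the ratio of the values of $\eta_{\kappa^\vee}$ at $\rho^\vee\boxtimes S_a$ and $\rho^\vee\boxtimes S_{a-2}$ is $(-1)^t$, where $t$ is the multiplicity of $\rho\Upsilon\boxtimes S_{a-1}$ in $\phi_{\pi_c}$. So $t$ is odd.

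(d) \emph{$\sigma=\sigma(\pi,\kappa)$ is tempered.} By inducing $\pi$ or $\sigma$ with a unitary fresh representation if the ranks differ, we obtain a tempered $\tilde\pi$ and a non-zero component $V$ of $\tilde\pi\otimes\omega$ which embeds into $I_\s(\sigma)$, with $r\le1$. On the chamber $|a_1|\le\dots\le|a_n|\le1$ of the split torus, the coefficients of $\omega$ are $O(\prod|a_i|^{1/2})$. By Harish-Chandra's estimate for tempered coefficients, those of $V$ are square-integrable. The Plancherel theorem then shows that each non-zero $v\in V$ survives in an irreducible tempered quotient. Take $v\in zV$, where $0\ne z\in A$ vanishes at the points excluded in Proposition~\ref{formal}(2). The quotient is then some $I_X(\sigma)$, and Casselman's criterion shows that $\sigma$ is tempered.

Suppose that $\sigma(\pi,\kappa)$ is not $\pi$-minimal. By (b) and (d) there is a $\sigma_1$ on a smaller group with $\mu(\pi,\sigma_1)=1$ and $e(\sigma_1)=e(\kappa)$. Its partial cuspidal support $\kappa_1$ satisfies $\mu(\pi_c,\kappa_1)=1$ by Theorem~\ref{main}, so $\kappa_1=\kappa$ by (a) and (c). This contradicts property~\eqref{e:1}. Hence every $\sigma(\pi,\kappa)$ is $\pi$-minimal. Conversely, a $\pi$-minimal $\sigma$ equals $\sigma(\pi,\sigma_c)$ by (a). Property~\eqref{e:4} finishes the proof.
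\end{proof}

It remains to prove Theorem~\ref{main}. In the next section we prove, for $n\ge\ell$, the vanishing assertions and the existence of the embedding, for a representation $\sigma$ which satisfies $\mu(\pi,\sigma)=1$ and property~\eqref{e:5}. Let us explain why this suffices.

The non-vanishing in property~\eqref{e:1} follows from \eqref{general}. If $n<\ell$, take a fresh $\tau$ on $\GL_{\ell-n}$, and apply Proposition~\ref{basic}\eqref{b:low} to the component of $G_\ell$ obtained by adding $\tau$ to $\s$. We find that $\FJ_n(\pi)_\s$ vanishes when it should, and otherwise embeds into a sum of copies of $I_\s(\sigma)$. Proposition~\ref{formal} now gives properties~\eqref{e:1}--\eqref{e:3} for all $n$. If $r=0$, then $I_\s(\sigma)=\sigma$. If $r>0$, an $A$-torsion-free module has no irreducible subrepresentation. This gives property~\eqref{e:4} and the uniqueness of $\sigma$.

\section{Proof of the properties (\ref{e:1}) and (\ref{e:5})}\label{s:proof}
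We use induction on $\ell$. Throughout, $n\ge\ell$ and $\s$ has partial cuspidal support $\kappa$.

If $\pi$ is supercuspidal, then $\FJ_n(\pi)_\s$ is projective. So it is a summand of a sum of copies of Bernstein's projective generator $I_\s(\kappa)$. If it is non-zero, Proposition~\ref{formal} shows that it embeds into $I_\s(\kappa)$ and that $\mu(\pi,\kappa)=1$. This settles the supercuspidal case.

Now let $\pi\hookrightarrow\Pi=\rho\rtimes\pi'$, with $\rho$ a supercuspidal representation of $\GL_d$ and $\pi'$ irreducible. Then $\pi$ is also a quotient of $\Pi^*=\rho^*\rtimes\pi'$. Put $V=\FJ_n(\pi)_\s$ and $L=\FJ_n(\pi')_\s$. We have exact sequences
\begin{equation}\label{two}
0\to L\to\FJ_n(\Pi)_\s\to C\to0,\qquad0\to L\to\FJ_n(\Pi^*)_\s\to C'\to0,
\end{equation}
where $C=(\rho\nu\rtimes\FJ_{n-d}(\pi'))_\s$ and $C'$ is defined with $\rho^*$ in place of $\rho$. If $\mu(\pi_c,\kappa)=0$, then $L=C=0$ by induction, so $V=0$. Otherwise put $\sigma'=\sigma(\pi',\kappa)$. Again $V=0$ unless $\s$ lies over $\sigma'$, which we assume from now on.

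Let $\mathfrak p$ be the kernel of $\mathcal Z\to A=A_\s(\sigma')$. Call a representation \emph{negligible} if it is killed by an element outside $\mathfrak p$. By Proposition~\ref{formal}, $L$ has no non-zero negligible subrepresentation, while all its proper quotients are negligible.

If $C\ne0$, then $C=\rho\nu\rtimes L'$, where $L'$ is a single Bernstein component of $\FJ_{n-d}(\pi')$. By induction $C$ is torsion-free over $\mathcal Z/\mathfrak q$, where $\mathfrak q$ is the prime ideal of
\[
\{D\ge D(\sigma')+[\rho\nu]\}.
\]
Similarly $C'$ is killed by the ideal $\mathfrak q'$ defined with $[\rho^*\nu]$. So $C$ and $C'$ are negligible, and all the modules in \eqref{two} are finitely generated. Since $(\rho\nu)^*=\rho^*\nu|\det|^{-1}$, we have
\begin{equation}\label{distinct}
[\rho\nu]=[\rho^*\nu]\iff\rho\simeq\rho^*.
\end{equation}

If $V\cap L=0$ in $\FJ_n(\Pi)_\s$, then $V$ is negligible, so $\mu(\pi,\sigma')=0$ by \eqref{general}. If $V\cap L\ne0$, then $V$ and $L$ have the same general fiber $I_X(\sigma')$, so $\mu(\pi,\sigma')=1$. Thus
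\begin{equation}\label{dich}
V\cap L=0\iff V\text{ is negligible}\iff\mu(\pi,\sigma')=0.
\end{equation}
The last condition does not depend on $\s$.

\subsection{The case $\mu(\pi,\sigma')=0$}
Put $Y=\rho\nu\rtimes\sigma'$. By \eqref{dich}, $V$ embeds into $C$. So $V=0$ unless $\s$ lies over $Y$, and in that case $V\ne0$ by Proposition~\ref{basic}\eqref{b:nv}. By induction, $C$ embeds into $\rho\nu\times\rho_1[X_1]\times\dots\times\rho_r[X_r]\rtimes\sigma'$. The intertwining operator that moves $\rho\nu$ past the $\rho_i[X_i]$ is rational and generically invertible. Clearing its denominator, we obtain an embedding
\[
h:V\hookrightarrow I_\s(Y).
\]
\begin{proposition}\label{new}
There is an irreducible $\sigma\subset Y$ with $\mu(\pi,\sigma)=\mu(\pi,Y)=1$.
\end{proposition}
Granting this, \eqref{general} shows that for general $X$ every map $V\to I_X(Y)$ has its image in $I_X(\sigma)$. Hence the image of $h$ lies in $I_\s(\sigma)$, as required.

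\begin{proof}
Let $Y$ lie in the component $\s_0$ of $G_m$, and put $V_0=\FJ_m(\pi)_{\s_0}$. Then $V_0$ is non-zero and embeds into a direct sum of copies of $Y$. For $m\ge\ell$ we have just seen this. For $m<\ell$, add a fresh representation of $\GL_{\ell-m}$ to $\s_0$, and apply Proposition~\ref{basic}\eqref{b:low} to the corresponding $h$.

In particular $V_0$ has an irreducible subrepresentation $\sigma$, and $\sigma$ embeds into $Y$. By Proposition~\ref{basic}\eqref{b:dual}, $\sigma$ embeds into $V_0^*$. So it is a quotient of $V_0$, and $\mu(\pi,\sigma)=1$. It remains to show that $\mu(\pi,Y)\le1$.

Suppose first that $\rho\simeq\rho^*$. Then $\rho\nu\not\simeq(\rho\nu)^*$, so Lemma~\ref{socle} applies to $Y$. Therefore the socle $S$ of $V_0$ is $\sigma$-isotypic, and $V_0/S$ has no subquotient $\sigma$. It follows that the kernel $(V_0/S)^*$ of $V_0^*\to S^*$ has no subrepresentation $\sigma$. Now $S^*$ embeds into a product of copies of $\sigma$. So Proposition~\ref{basic}\eqref{b:dual} shows that the maps $V_0\to\sigma$ have no common kernel on $S$. They form a space of dimension one, and every non-zero subrepresentation of $V_0$ meets $S$. Hence $V_0\simeq\sigma$, and $\mu(\pi,Y)=\dim\Hom(\sigma,Y)=1$.

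Suppose next that $\rho\not\simeq\rho^*$. Continue the chain $\pi\hookrightarrow\rho\rtimes\pi'$, $\pi'\hookrightarrow\rho\rtimes\pi'',\dots$ until it reaches an irreducible $\rho$-reduced $\pi_1$. Then $\pi\hookrightarrow\rho^k\rtimes\pi_1$, so $\pi$ is a quotient of $\Pi_k$, where $\Pi_i=(\rho^*)^i\rtimes\pi_1$. Put $\sigma_1=\sigma(\pi_1,\kappa)$. By property~\eqref{e:5} for the smaller groups, $Y$ embeds into $Y_1=(\rho\nu)^j\rtimes\sigma_1$ for some $j$. We claim that
\[
\mu(\pi,Y)\le\mu(\Pi_k,Y_1)\le\dots\le\mu(\Pi_0,Y_1)\le\mu(\pi_1,\sigma_1)=1.
\]
The first inequality is clear, and the last is Proposition~\ref{basic}\eqref{b:red} applied $j$ times.

For the others, replace $Y_1$ by $\tau\rtimes Y_1$ with $\tau$ fresh and of large degree, and apply Proposition~\ref{basic}\eqref{b:seq} to $\Pi_{i+1}=\rho^*\rtimes\Pi_i$. It suffices to show that the quotient term $\rho^*\nu\rtimes\FJ(\Pi_i)$ has no non-zero map to $\tau\rtimes Y_1$. By the theorem for $\pi_1$ and the same exact sequences, every irreducible subquotient of $\FJ(\Pi_i)$ with partial cuspidal support $\kappa$ has divisor at least $D(\sigma_1)$. Those of the quotient term thus have divisor at least $D(\sigma_1)+[\rho^*\nu]$. The divisor of $\tau\rtimes Y_1$ is $D(\sigma_1)+j[\rho\nu]+[\tau]$, so \eqref{distinct} proves the claim.
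\end{proof}

\subsection{The case $\mu(\pi,\sigma')=1$}
We take $\sigma=\sigma'$. Let $T$ be the largest negligible subrepresentation of $V$. It is enough to prove that $T=0$: then multiplication by an element outside $\mathfrak p$ which kills $C$ embeds $V$ into $L$, and $L$ embeds into $I_\s(\sigma')$.

Since $T\cap L=0$, the module $T$ embeds into $C$. So we may assume that $C\ne0$, and $T$ is torsion-free over $\mathcal Z/\mathfrak q$.

\subsubsection{$\rho\not\simeq\rho^*$}
The second sequence in \eqref{two} and the surjection $\Pi^*\to\pi$ give a map $L\to V$ whose cokernel is a quotient of $C'$. This map is injective, for otherwise both its image and its cokernel would be negligible, and so would $V$. Hence $T$ meets the image trivially, and $T$ is killed by $\mathfrak q'$. If $T\ne0$, this gives $\mathfrak q'\subset\mathfrak q$. But by \eqref{distinct}, a general divisor containing $D(\sigma')+[\rho\nu]$ does not contain $D(\sigma')+[\rho^*\nu]$. So $T=0$.

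\subsubsection{$\rho\simeq\rho^*$ and $\Pi$ is reducible}
Let $e$ be the composite $\Pi\simeq\Pi^*\to\pi\to\Pi$. The induced endomorphism of $\FJ_n(\Pi)_\s$ has image $V$, so it is surjective on the general fiber $I_X(\sigma')$. Thus $e$ is not nilpotent, and $\Pi=\pi\oplus\pi''$ with $\pi''=\ker e\ne0$.

The module $V''=\FJ_n(\pi'')_\s$ is negligible. It is non-zero, by Proposition~\ref{basic}\eqref{b:nv} applied to an irreducible subrepresentation of $\pi''$. The negligible module $T\oplus V''$ embeds into $C$. Let $x$ be a general point of $\operatorname{Spec}\mathcal Z/\mathfrak q$. By generic flatness,
\[
T/\m_xT\oplus V''/\m_xV''\hookrightarrow C/\m_xC=\rho\nu\rtimes(L'/\m_xL').
\]
Here we identify $\mathcal Z/\mathfrak q$ with the ring $A$ attached to $L'$, by subtracting $[\rho\nu]$ from a divisor. By Proposition~\ref{formal}, $L'/\m_xL'$ is irreducible. So the right-hand side has a unique irreducible subrepresentation by Lemma~\ref{socle}. Since $V''/\m_xV''\ne0$, we get $T/\m_xT=0$, and hence $T=0$.

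\subsubsection{$\rho\simeq\rho^*$ and $\Pi=\pi$}
Put $\OO=\C[[y]]$. Let $\rho_{\pm}$ be the representation $\rho|\det|^{\pm y}$ on $\rho\otimes\OO$, and put $\Pi_\pm=\rho_\pm\rtimes\pi'$. Multiply the standard intertwining operator by a power of $y$, so that it becomes a map $R:\Pi_-\to\Pi_+$ which is non-zero modulo $y$. Since $\Pi$ is irreducible, we may assume that $R\equiv1\bmod y$. Then $R$ is an isomorphism, by Nakayama's lemma applied to the finite free $\OO$-modules of $K$-fixed vectors.

Put $M=\FJ_n(\Pi_+)_\s$. It has no $y$-torsion, and $M/yM=V$. Proposition~\ref{basic}\eqref{b:seq} and $R$ give two $\OO$-linear exact sequences
\[
0\to L\otimes\OO\xrightarrow{\ \iota_\pm\ }M\to C_\pm\to0,\qquad C_\pm=\rho_\pm\nu\rtimes L'.
\]
By naturality, $\iota_+$ and $\iota_-$ both reduce modulo $y$ to the inclusion $L\to V$.

The curve of $\mathcal C$ through $[\rho\nu]$ is an affine line. Let $u$ be a coordinate on it, and let $u_\pm\in\OO$ be its values at $\rho_\pm\nu$. Since $\rho\nu$ is not fixed by $*$, the difference $u_+-u_-$ is $y$ times a unit. For $D\ge D(\sigma')$, let $P(t)$ be the monic polynomial whose roots are the coordinates of the points of $D-D(\sigma')$ on this line. Its degree is positive because $C\ne0$, and its non-leading coefficients are among the polynomial variables of $A$. Lift them to $\mathcal Z$ and put
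\[
z_\pm=P(u_\pm)\in\mathcal Z\otimes\OO.
\]
The images of $z_\pm$ in the factorial ring $A\otimes\OO$ are irreducible, being monic of degree one in the constant coefficient of $P$. They have the same reduction $z_0$ modulo $y$.

On $C_\pm$ the ring $\mathcal Z\otimes\OO$ acts through $(\mathcal Z/\mathfrak q)\otimes\OO$, over which $C_\pm$ is torsion-free, and $P(t)$ acts as $(t-u_\pm)P_1(t)$. Here $P_1$ is the analogous polynomial for $L'$. Thus $z_\pm$ kills $C_\pm$ and is injective on $C_\mp$. In particular $z_+$ is injective on $M$, by the sequence for $\iota_-$.

By Proposition~\ref{formal}(4), the $\OO$-linear endomorphism ring of $L\otimes\OO$ is $A\otimes\OO$. Hence
\[
z_+\iota_-=\iota_+a,\qquad z_-\iota_+=\iota_-b
\]
for some $a,b\in A\otimes\OO$. These satisfy $ab=z_+z_-$ and $a\equiv b\equiv z_0\bmod y$. So $a=cz_+$ or $a=cz_-$, with $c\in1+y\OO$. In the first case $\iota_-=c\iota_+$, so $C_+\simeq C_-$. This is impossible, since $z_+$ kills one and is injective on the other. Therefore $z_+\iota_-=cz_-\iota_+$. Put
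\[
\lambda=\frac{\iota_--\iota_+}{y}:L\otimes\OO\to M,\qquad g=\frac{cz_--z_+}{y}\in\mathcal Z\otimes\OO.
\]
Then $z_+\lambda=g\iota_+$. Modulo $y$ and $\mathfrak q$, the element $g$ is a non-zero multiple of $P_1(u(\rho\nu))$. So its reduction $g_0$ modulo $y$ is not in $\mathfrak q$.

Let $v\in T$, with lift $\tilde v\in M$, and write $z_+\tilde v=\iota_+(w)$. Since $z_0\in\mathfrak q$ kills $v$, we have $w\equiv0\bmod y$. On the other hand $z_+g\tilde v=g\iota_+(w)=z_+\lambda(w)$, so $g\tilde v=\lambda(w)$. Reducing modulo $y$ gives $g_0v=0$, and hence $v=0$. Thus $T=0$, and Theorem~\ref{main} is proved.\qed

\appendix
\section{Filtrations of Fourier--Jacobi modules}\label{s:app}
We prove Proposition~\ref{basic}. All inductions are normalized. Let $\mathcal P_k\subset\GL_k$ be the mirabolic subgroup, and let $\tau^{(j)}$ denote the Bernstein--Zelevinsky derivatives \cite{BZ}.
\begin{lemma}\label{filt}
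For smooth representations $\tau$ of $\GL_k$ and $\pi$ of $G_\ell$, the representation $(\tau\rtimes\pi)\otimes\omega$ has a natural filtration whose successive quotients, from the top, are
\[
\tau^{(j)}\nu\rtimes\FJ_{\ell+j}(\pi),\qquad j=0,\dots,k.
\]
\end{lemma}
\begin{proof}
The representation is induced from $\tau\otimes\pi\otimes\omega|_{Q_k}$. Evaluation at $x=0$ in \eqref{mixed} gives the quotient with $j=0$. Its kernel is compactly induced from the representation $\tau\nu|\det|^{-1/2}\otimes\pi\otimes\omega_\ell$ of $\mathcal P_kG_\ell U_k$.

By \cite[\S3.5]{BZ}, $\tau|_{\mathcal P_k}$ has a filtration whose $j$-th quotient ($1\le j\le k$) is compactly induced from the subgroup generated by $\GL_{k-j}\times Z_j$ and the unipotent radical of type $(k-j,j)$. These act by $\tau^{(j)}|\det|^{1/2}$, by a non-degenerate character, and trivially, respectively. The corresponding subgroup of $G_{\ell+k}$ is $(\GL_{k-j}\times G_\ell N_j)U_{k-j}$. It acts by $\tau^{(j)}\nu\otimes\pi\otimes\omega^{[j]}$, and we conclude by induction in stages.
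\end{proof}
In particular, if $n>\ell$ and $\tau_0$ is a fresh representation of $\GL_{n-\ell}$, then
\begin{equation}\label{pad}
\FJ_n(\pi)_\s\simeq((\tau_0\rtimes\pi)\otimes\omega)_\s.
\end{equation}

\subsection*{Proof of \eqref{b:seq}}
For $n=\ell$ this is Lemma~\ref{filt}. For $n>\ell$, use \eqref{pad} and apply the lemma to $\tau_0\times\tau$. By the Leibniz rule, the only terms in its derivatives which do not involve $\tau_0$ are $\tau$, in order $n-\ell$, and $\tau^{(d)}$, in the highest order. The other terms do not contribute to $\s$. For generic $\tau$, use the bottom step of the filtration. The argument applies to any smooth $\pi'$.

\subsection*{Proof of \eqref{b:low}}
Put $k=\ell-n$. Evaluation at $0$ gives the quotient $r_k(\pi)\nu\otimes\omega_n$ of $r_k(\pi\otimes\omega)$, which has no part in the class of $\tau$. Up to a twist, the kernel is $\ind_{\mathcal P_k}^{\GL_k}((\pi\otimes\omega_n)_{U_k})$. The bottom step of the Bernstein--Zelevinsky filtration of the inducing representation contributes the Gelfand--Graev representation of $\GL_k$ tensored with $\FJ_n(\pi)$. The other steps contribute representations induced from proper parabolic subgroups of $\GL_k$, which have no supercuspidal part. Since $\tau$ is generic, the assertion follows.

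\subsection*{Proof of \eqref{b:mult}}
For smooth $\pi$ on $G_\ell$ and $\sigma$ on $G_n$, each lying in finitely many Bernstein components, put
\[
\mathcal T(\pi,\sigma)=(\FJ_n(\pi)\otimes\sigma)_{G_n}.
\]
This is symmetric in $\pi$ and $\sigma$, and $\mu(\pi,\sigma)=\dim\mathcal T(\pi,\sigma^\vee)$ in the case of finite length. So the first assertion follows from the next lemma.
\begin{lemma}\label{stab}
Let $\tau$ be a smooth representation in the inertial class of a supercuspidal $\rho$ of $\GL_d$. Assume one of the following.
\begin{enumerate}
\item[(i)] The curve through $[\rho\nu]$ does not occur in the Bernstein components of $\sigma^\vee$.
\item[(ii)] $\tau=\rho$, the length of $\sigma$ is finite, and $[\rho\nu]$ occurs in the divisor of no constituent of $\sigma^\vee$.
\end{enumerate}
Then $\mathcal T(\tau\rtimes\pi,\sigma)\simeq\tau^{(d)}\otimes\mathcal T(\pi,\sigma)$, compatibly with endomorphisms of $\tau$, $\pi$ and $\sigma$.
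\end{lemma}
\begin{proof}
\emph{Step 1: $n\ge\ell+d$.} Some element of the Bernstein center kills the last term of the sequence in \eqref{b:seq} and is invertible on $\sigma^\vee$. This proves the claim.

\emph{Step 2: $n=\ell$ and $\tau=\chi$ is a fresh character of $\GL_1$.} View $\chi\rtimes\pi$ as a space of sections over the set of isotropic lines in $W_{n+1}$. The group $G_nH_n$ is the stabilizer of an isotropic vector $e$, and it has at most three orbits on this set. We compute their contributions to $((\chi\rtimes\pi)\otimes\omega_n)_{H_n}$.

On the lines not orthogonal to $e$, the group $H_n$ acts simply transitively, and the contribution is $\pi\otimes\omega_n$. On the fiber at $Ee$ it acts trivially, and the contribution is $0$. The remaining orbit is that of a line $Ef\subset W_n$. Its stabilizer is $Q_1H'$, where $H'\subset H_n$ is the inverse image of $f^\perp$, and its contribution is induced from $Q_1\subset G_n$. The subgroups $Ef\subset H'$ and $U_1\subset Q_1$ act trivially on the fiber, and the $Ef$-coinvariants of $\omega_n$ are given by evaluation at $0$ in \eqref{mixed}. So this contribution is parabolically induced, with $\GL_1$ acting by an unramified twist of $\chi\nu$. It does not meet the components of $\sigma^\vee$, which proves the claim.

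\emph{Step 3: $\tau=\chi$ is a fresh character.} By Steps 1 and 2 we may assume that $n<\ell$. Put $\tilde\sigma=\tau_0\rtimes\sigma$, with $\tau_0$ fresh of degree $\ell-n$. By Step 1 with the roles exchanged, and by Step 2,
\[
\mathcal T(\chi\rtimes\pi,\sigma)\simeq\mathcal T(\chi\rtimes\pi,\tilde\sigma)\simeq\mathcal T(\pi,\tilde\sigma)\simeq\mathcal T(\pi,\sigma).
\]

In general, Step 3 with the roles exchanged allows us to replace $\sigma$ by $\chi_1\times\dots\times\chi_t\rtimes\sigma$, with fresh $\chi_i$ and $t$ large. Then Step 1 applies.
\end{proof}
For irreducible representations and $n=\ell$, the bound $\mu\le1$ is the theorem of Sun~\cite{Su}. As in \cite[\S16]{GGP}, the other cases follow by inducing the representation of the smaller group with a fresh representation.

\subsection*{Proof of \eqref{b:red}}
By inducing $\pi$ or $\sigma$ with a fresh representation, we may assume that $\pi$ and $\rho\nu\rtimes\sigma$ are representations of the same group. This keeps $\pi$ irreducible and $\rho$-reduced. Now $\mu(\pi,\rho\nu\rtimes\sigma)=\mu((\rho\nu)^\vee\rtimes\sigma^\vee,\pi^\vee)$. Apply Lemma~\ref{filt} to $(\rho\nu)^\vee\rtimes\sigma^\vee$. The subrepresentation contributes at most $\mu(\sigma^\vee,\pi^\vee)$. The quotient contributes nothing, since
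\[
\Hom(\rho^\vee\rtimes(\sigma^\vee\otimes\omega),\pi^\vee)=\Hom(\pi,\rho\rtimes(\sigma^\vee\otimes\omega)^\vee)=0.
\]

\subsection*{Proof of \eqref{b:nv}}
By \eqref{pad} and the isomorphism $\tau_0\times\rho\simeq\rho\times\tau_0$, we may assume that $n=\ell$. The map $r_d(\pi)\to\rho\otimes\pi'$ is surjective. Tensoring with evaluation at $0$ gives a surjection $r_d(\pi\otimes\omega_\ell)\to\rho\nu\otimes(\pi'\otimes\omega_{\ell-d})$, and the assertion follows.

\subsection*{Proof of \eqref{b:dual}}
Put $\mathcal V=\pi\otimes\omega$. Since $\mathcal V^\delta\simeq\pi^\vee\otimes\omega^\vee$, we have an embedding $\mathcal V\hookrightarrow\mathcal V^*$. With \eqref{pad} this proves the case $n\ge\ell$.

For $n<\ell$, apply $r_{\ell-n}$ to this embedding. By Bernstein's duality for Jacquet modules of smooth representations \cite[VI.9]{Re}, $r_{\ell-n}(\mathcal V^*)$ is the contragredient of the opposite Jacquet module of $\mathcal V^\delta$. The latter is the twist of $r_{\ell-n}(\mathcal V)$ by $\delta$ and the relative Weyl element. Take the parts in the inertial class of a fresh representation and use \eqref{b:low}. We find that $\FJ_n(\pi)$ embeds into a product of copies of $\FJ_n(\pi)^*$.

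\subsection*{Proof of \eqref{b:proj}}
Put $V=\FJ_n(\pi)_\s$. As $\pi$ is supercuspidal and $G_\ell$ has compact center, the functor
\[
\sigma\mapsto\mathcal T(\pi,\sigma)=(\FJ_\ell(\sigma)\otimes\pi)_{G_\ell}
\]
is exact. So $V$ is flat over the Hecke algebra, and it suffices to show that it is finitely presented.

Let $\s^\vee$ be the contragredient component, with partial cuspidal support $\kappa^\vee$ and projective generator $I=I_{\s^\vee}(\kappa^\vee)$. Repeated use of Lemma~\ref{stab}(i) gives a $B$-linear isomorphism $\mathcal T(\pi,I)\simeq B\otimes\mathcal T(\pi,\kappa^\vee)$, and this module is finite over $\mathcal Z$. The $\s^\vee$-part of $\ind_K^{G_n}\C$ is a quotient of a finite sum of copies of $I$. So $V^K$ is finite over $\mathcal Z$ for every $K$. Hence $V$ is finitely generated, and by noetherianity it is finitely presented.\qed

\end{document}
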